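\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof that discrete associated families\\ have constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoffmann, Sageman-Furnas, and Wardetzky
that the associated families of discrete minimal, constant mean curvature, and
pseudospherical nets are edge-constraint nets of constant curvature. In the two
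difficult cases the curvature is read off from the second derivative of the Lax
equation with respect to the spectral parameter. Nothing beyond products of
$2\times2$ matrices and vector algebra is used.
\end{abstract}
\noindent AMS subject classification: primary 53A05; secondary 52C99

\section{Introduction}
An \emph{edge-constraint net} is a quadrilateral net in $\R^3$ with a unit normal
at each vertex, such that every edge is orthogonal to the sum of the normals at
its ends. Hoffmann, Sageman-Furnas, and Wardetzky \cite{HSW} introduced these nets
and gave their faces a mean and a Gau{\ss} curvature, carrying the mixed area
theory of Schief \cite{Schief} and of Bobenko, Pottmann, and Wallner \cite{BPW}
over to nonplanar quads. Their main result is that the integrable discretizations
of minimal surfaces \cite{BPiso}, of constant mean curvature (cmc) surfaces
\cite{BPcmc}, and of pseudospherical surfaces (K-nets \cite{BPK} and their circular
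counterparts, cK-nets) are edge-constraint nets of constant curvature, and stay so
throughout their associated families.\footnote{We refer to the arXiv version of
\cite{HSW} from December 2014.}

The hardest case is that of cmc nets. The proof in \cite{HSW} attaches to each quad
a cube of skew parallelograms, shows that its faces share a folding parameter by
means of a formula obtained with Jacobi elliptic functions, invokes Bianchi
permutability for discrete curves \cite{Hoffmann}, and ends with a quaternionic
identity for such cubes whose verification is not displayed. For cK-nets one solves
the compatibility condition on a quad and evaluates the curvature by a calculation
that is also omitted \cite{HSW,HS}. Later work \cite{BR,RRS} refers to these two
papers for the curvature of the associated families, and \cite{HSS} develops the
theory of skew parallelograms further.

We replace both arguments by two identities on a single quad. Differentiating the
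compatibility condition twice shows that the vector area of the Sym net is a fixed
multiple of the vector area of its Gau{\ss} map, up to a multiple of the mixed
second difference of the net. The compatibility condition itself shows that this
difference is a linear combination of the diagonals of the Gau{\ss} map, so it is
lost in the projection that defines curvature. There is no auxiliary cube, and the
Lax equation is never solved. For cmc nets the Gau{\ss} map may degenerate, as it
does for the cylinder.

We have not found these two identities in the literature. The closest argument we
know is in \cite[Section 2.3]{HSS}, where derivatives of linear Lax matrices are
multiplied to show that skew parallelograms persist in the associated family.
Writing edges as derivatives of Lax matrices between frames is standard
\cite{Sym,BPcmc}, and the cmc and cK Lax pairs are put in parallel form in
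\cite{RRS}. Reaching a cmc net through its parallel net of constant Gau{\ss}
curvature goes back to Bonnet in the smooth case and to \cite{BPW,HSW} in the
discrete one.

After recalling the definitions (Section \ref{sec:nets}) we prove the two
identities (Section \ref{sec:lax}). We then obtain the four cases of the main result
(Section \ref{sec:constant}): minimal nets in Theorem \ref{thm:min}, cmc nets in
Theorem \ref{thm:cmc}, K-nets in Theorem \ref{thm:K}, and cK-nets in Theorem
\ref{thm:cK}. From earlier work we take only the definitions of the nets and of
their families.

\section{Edge-constraint nets}
\label{sec:nets}
\subsection{Setup}
All arguments take place on one quad. The values of a map $g$ at its vertices are
$g,g_1,g_{12},g_2$, in cyclic order. The two \emph{diagonals} and the \emph{mixed
difference} of $g$ are
\[
D_+g:=g_{12}-g,\qquad D_-g:=g_2-g_1,\qquad \square g:=g_{12}-g_1-g_2+g .
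\]

\begin{definition}[Edge-constraint net]
A pair of maps $(f,n):\Z^2\to\R^3\times\Stwo$ is an \emph{edge-constraint net} if
$(f_j-f)\cdot(n_j+n)=0$ for $j=1,2$ at every vertex. We call $n$ its
\emph{Gau{\ss} map}.
\end{definition}

\subsection{Curvatures from mixed areas}
\begin{definition}[Curvatures]
A \emph{projection direction} of a quad is a unit vector $N$ orthogonal to $D_+n$
and $D_-n$. Given $N$, the \emph{mixed area} is the symmetric bilinear form
\begin{equation}\label{eq:area}
A(g,\tilde g):=\tfrac14\,N\cdot(D_+g\times D_-\tilde g+D_+\tilde g\times D_-g),
\end{equation}
and the \emph{mean} and \emph{Gau{\ss} curvatures} are
\[
\Hc:=\frac{A(f,n)}{A(f,f)},\qquad \K:=\frac{A(n,n)}{A(f,f)} .
\]
\end{definition}

This is the form used in \cite{HSW}, whose midpoint connectors are
$\frac12(D_+g\mp D_-g)$. Expanding shows that it can also be written as a sum over
the four cyclically oriented edges $xy$ of the quad:
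\begin{equation}\label{eq:shoelace}
A(g,\tilde g)=\tfrac14\,N\cdot\sum_{xy}(\tilde g_x+\tilde g_y)\times(g_y-g_x).
\end{equation}

\begin{remark}[Degeneracies]
As in \cite{HSW}, nets are assumed to have nonvanishing edges, and statements about
$\Hc$ and $\K$ refer to quads with $A(f,f)\ne0$. Our identities between mixed areas
need neither assumption and hold for every projection direction.
\end{remark}

\section{Nets from Lax pairs}
\label{sec:lax}
\subsection{Frames and edges}
Quaternions are the matrices
$\left(\begin{smallmatrix}a&p\\-\bar p&\bar a\end{smallmatrix}\right)$, so a
quaternion is determined by its first row. We identify $\R^3$ with the imaginary
quaternions, where $xy=-x\cdot y+x\times y$. The quaternion
$\qk=\operatorname{diag}(-i,i)$ commutes with diagonal matrices and anticommutes
with off-diagonal ones.

A \emph{Lax pair} consists of quaternions $U$ and $V$ on the edges of the first and
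second lattice direction. They depend smoothly on a real parameter $t$ and satisfy
\begin{equation}\label{eq:lax}
W:=V_1U=U_2V\qquad\text{for all }t.
\end{equation}
A prime denotes $d/dt$. For those $t$ at which the matrices are invertible, define a
frame by $\Phi_1=U\Phi$ and $\Phi_2=V\Phi$, starting from $\Phi=1$ at one vertex,
and put
\[
F:=\Phi^{-1}\Phi',\qquad h:=\Im F,\qquad n:=\Phi^{-1}\qk\Phi .
\]
We call $h$ the \emph{Sym net}. Along an edge of the first direction, and likewise
of the second,
\begin{equation}\label{eq:edge}
F_1-F=\Phi_1^{-1}U'\Phi,\qquad n_1=\Phi_1^{-1}\qk U\Phi,\qquad
n=\Phi_1^{-1}U\qk\Phi .
\end{equation}
The following lemma is a condensed form of the computation in
\cite[Section 5]{HSW}.

\begin{lemma}[Edge-constraint]\label{lem:edge}
Let $G=\sigma F+\tau n$ with real $\sigma\neq0$ and $\tau$. Then
$n_j(G_j-G)+(G_j-G)n=0$ on all edges and for all $t$ if and only if the diagonal
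entries of $U$ and $V$ are independent of $t$. In that case $(\Im G,n)$ is an
edge-constraint net.
\end{lemma}
\begin{proof}
We have $n_1(n_1-n)+(n_1-n)n=0$, so \eqref{eq:edge} gives
\[
n_1(G_1-G)+(G_1-G)n=\sigma\,\Phi_1^{-1}(\qk U'+U'\qk)\Phi .
\]
The right side vanishes exactly when $U'$ is off-diagonal. The real part of the left
side is $-(n_1+n)\cdot\Im(G_1-G)$. The same holds for $V$.
\end{proof}

From now on let $\lambda=e^{\kappa t}$, where $\kappa=i$ or $\kappa=1$.

\begin{definition}[Balanced Lax pair]
A Lax pair is \emph{balanced} if each of its matrices has the form
\[
\begin{pmatrix}a&c\,(\lambda+\mu\lambda^{-1})\\
\tilde c\,(\lambda+\mu^{-1}\lambda^{-1})&\bar a\end{pmatrix},
\]
where $a\in\C$ and $c,\tilde c,\mu\in\C\setminus\{0\}$ depend on the edge but not on
$t$. We call $\mu$ the \emph{ratio} of the matrix.
\end{definition}

Because the matrices are quaternions, all ratios are real if $\kappa=i$ and unitary
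if $\kappa=1$. On a fixed quad we abbreviate
\[
\langle X\rangle:=\Phi_{12}^{-1}X\Phi .
\]

\subsection{The area of a quad}
\begin{lemma}[Vector area]\label{lem:area}
Consider a quad of a balanced Lax pair on which $\square F$ is imaginary. Then
\begin{equation}\label{eq:vectorarea}
D_+h\times D_-h+\frac{\kappa^2}{4}\,D_+n\times D_-n=-\Re(D_-F)\,\square F .
\end{equation}
\end{lemma}
\begin{proof}
The off-diagonal part of $U$ is $\frac12(U+\qk U\qk)$, and $U''$ is $\kappa^2$ times
this part. Hence $\Phi_1^{-1}U''\Phi=\frac{\kappa^2}{2}(1+n_1n)$, and similarly on
the other edges. With \eqref{eq:edge} the product rule gives
\[
\langle(V_1U)''\rangle=2(F_{12}-F_1)(F_1-F)+\tfrac{\kappa^2}{2}(2+n_{12}n_1+n_1n).
\]
By \eqref{eq:lax} this does not change when the indices $1$ and $2$ are exchanged.
Thus
\[
(F_{12}-F_1)(F_1-F)-(F_{12}-F_2)(F_2-F)
=\tfrac{\kappa^2}{4}\bigl(n_{12}\,D_-n+(D_-n)\,n\bigr).
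\]
The right side has imaginary part $\frac{\kappa^2}{4}D_+n\times D_-n$. With
$P=D_+F$, $Q=D_-F$, $R=\square F$, the left side is
\begin{multline*}
\tfrac14(P+R+Q)(P-R-Q)-\tfrac14(P+R-Q)(P-R+Q)\\
=\tfrac12(QP-PQ)-\tfrac12(QR+RQ).
\end{multline*}
Since $R$ is imaginary, this has imaginary part $-D_+h\times D_-h-(\Re Q)R$.
\end{proof}

\subsection{The mixed difference}
Let $\mu,\nu,\mu_2,\nu_1$ be the ratios of $U,V,U_2,V_1$, and set
$\theta:=\nu_1/\mu$.

\begin{lemma}[Mixed difference]\label{lem:mixed}
Consider a quad of a balanced Lax pair with $\mu\ne\nu$ and $\theta\ne1$. Then
\begin{equation}\label{eq:mixed}
\square F=\frac{i\kappa}{2}\,(\alpha\,D_+n-\beta\,D_-n),\qquad
\alpha=\frac{1+\theta}{1-\theta},\quad \beta=\frac{\mu+\nu}{\mu-\nu},
\end{equation}
and the coefficients $i\kappa\alpha$ and $i\kappa\beta$ are real.
\end{lemma}
\begin{proof}
The coefficients are real because $\mu,\nu,\theta$ are real for $\kappa=i$ and
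unitary for $\kappa=1$. Write
$U=\left(\begin{smallmatrix}a&p\\ \tilde p&\bar a\end{smallmatrix}\right)$ and
$V=\left(\begin{smallmatrix}b&q\\ \tilde q&\bar b\end{smallmatrix}\right)$. The
first row of \eqref{eq:lax} reads
\begin{equation}\label{eq:row}
q_1\tilde p-p_2\tilde q=a_2b-b_1a,\qquad q_1\bar a+b_1p=a_2q+p_2\bar b .
\end{equation}
By \eqref{eq:edge} we have $D_+n=\langle X\rangle$, $D_-n=\langle Y\rangle$, and
$\square F=\langle Z\rangle$ for the following quaternions, whose first rows are
listed on the right (for $Y$ we have used \eqref{eq:row}):
\begin{align*}
X&=\qk W-W\qk, & &-2i\,\bigl(0,\ \ q_1\bar a+b_1p\bigr),\\
Y&=U_2\qk V-V_1\qk U, & &-2i\,\bigl(q_1\tilde p-p_2\tilde q,\ \ a_2q-b_1p\bigr),\\
Z&=V_1'U-U_2V', & &\bigl(q_1'\tilde p-p_2\tilde q\,',\ \ q_1'\bar a-a_2q'\bigr).
\end{align*}
It suffices to check $Z=\frac{i\kappa}{2}(\alpha X-\beta Y)$ in these two entries.

\emph{First entry.} By \eqref{eq:row}, the terms in $\lambda^{2}$ and $\lambda^{-2}$
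cancel in $q_1\tilde p-p_2\tilde q$. So $q_1\tilde p$ and $p_2\tilde q$ have the
same leading coefficient $\gamma\ne0$, and $\mu_2=\theta\nu$:
\[
q_1\tilde p=\gamma\Bigl(\lambda+\frac{\theta\mu}{\lambda}\Bigr)
\Bigl(\lambda+\frac1{\mu\lambda}\Bigr),\qquad
p_2\tilde q=\gamma\Bigl(\lambda+\frac{\theta\nu}{\lambda}\Bigr)
\Bigl(\lambda+\frac1{\nu\lambda}\Bigr).
\]
Differentiating a factor reverses the sign of its second term and multiplies it by
$\kappa$. With $\delta:=\gamma\bigl(\theta-\frac1{\mu\nu}\bigr)$ we obtain
\begin{equation}\label{eq:first}
q_1\tilde p-p_2\tilde q=(\mu-\nu)\,\delta,\qquad
q_1'\tilde p-p_2\tilde q\,'=-\kappa(\mu+\nu)\,\delta,
\end{equation}
as required.

\emph{Second entry.} Let $P,Q,R,S$ be the coefficients of $\lambda$ in the four
terms of the second equation of \eqref{eq:row}, from left to right. That equation
says
\[
P+Q=R+S,\qquad \theta\mu P+\mu Q=\nu R+\theta\nu S .
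\]
Eliminating $S$ gives $\theta(\mu-\nu)P+(\mu-\theta\nu)Q-\nu(1-\theta)R=0$. After
multiplication by $2/\bigl((1-\theta)(\mu-\nu)\bigr)$ this becomes
\[
P-R=\alpha(P+Q)-\beta(R-Q),
\]
which is the claim for the coefficient of $\lambda$. The same computation applies to
the coefficient of $\lambda^{-1}$, with $\mu,\nu,\theta$ inverted. Inversion changes
the signs of $\alpha$ and $\beta$, and this matches the factor $-\kappa$ that
differentiation now produces.
\end{proof}

\begin{theorem}[Gau{\ss} curvature of the Sym net]\label{thm:sym}
On a quad of a balanced Lax pair with $\mu\ne\nu$ and $\theta\ne1$ we have
\[
A(n,n)=-4\kappa^2A(h,h)
\]
for all $t$ and every projection direction $N$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:mixed}, $\square F$ is imaginary and orthogonal to $N$. Take the
scalar product of \eqref{eq:vectorarea} with $N$.
\end{proof}

\section{Constant curvature nets}
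\label{sec:constant}
We go through the families in the order of \cite{HSW}. The cmc nets and the cK-nets
are instances of Theorem \ref{thm:sym}. The other two families need only vector
algebra.

\subsection{Discrete minimal surfaces}
Put nonzero real weights $\varepsilon$ on the edges, equal on opposite edges of each
quad, with $\varepsilon_1/\varepsilon_2<0$ for the two lattice directions. Let
$g:\Z^2\to\C$ be \emph{discrete holomorphic}, that is,
\[
\frac{(g_1-g)(g_{12}-g_2)}{(g_{12}-g_1)(g_2-g)}=\frac{\varepsilon_1}{\varepsilon_2}.
\]
The standard choice is $\varepsilon_1=1$, $\varepsilon_2=-1$. For an oriented edge
$xy$ set
\[
\omega_{xy}:=\frac{\xi(g_x,g_y)}{2(g_y-g_x)},\qquad
\xi(w,z):=\bigl(1-wz,\ i(1+wz),\ w+z\bigr).
\]
Then $\sum\varepsilon_{xy}\omega_{xy}=0$ around every quad.\footnote{The components
of $\xi(w,z)$ are fixed linear combinations of the coefficients of
$(\zeta-w)(\zeta-z)$. The polynomial
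$\sum\varepsilon_{xy}(\zeta-g_x)(\zeta-g_y)/(g_y-g_x)$ has degree at most two, and
the cross-ratio condition says that it vanishes at the four values of $g$. Hence it
is zero.}

\begin{definition}[Associated family of a minimal net]
For $t\in\R$ the net $(f,n)$ is given by
\[
f_y-f_x=\varepsilon_{xy}\Re(e^{it}\omega_{xy}),\qquad
n=\frac{(2\Re g,\ 2\Im g,\ |g|^2-1)}{1+|g|^2}.
\]
\end{definition}

We extend the scalar and cross products complex bilinearly. Formulas equivalent to
the next lemma appear in \cite{HSW} and in the work of Lam \cite{Lam}, who also uses
the edge sum \eqref{eq:shoelace} for conical nets.

\begin{lemma}[Weierstrass vectors]\label{lem:omega}
The vector $\omega=\omega_{xy}$ satisfies
\[
(n_x+n_y)\cdot\omega=0,\qquad
(n_x+n_y)\times\omega=2i\omega-\tfrac i2(n_y-n_x).
\]
\end{lemma}
\begin{proof}
Let $w=g_x$, $\xi=\xi(w,w)$, and $\eta=(-w,iw,1)$. Multiplying out gives
$\xi\cdot\xi=\xi\cdot\eta=0$ and $\xi\times\eta=i\xi$, as well as
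\[
n_x=\frac{\bar w}{1+|w|^2}\,\xi-\eta,\qquad
\omega=\frac{\xi}{2(g_y-w)}+\frac\eta2 .
\]
So $n_x\cdot\xi=0$, $n_x\times\xi=i\xi$, and $\omega+\frac12n_x$ is a multiple of
$\xi$. It follows that $n_x\cdot\omega=-\frac12$ and
$n_x\times\omega=i\omega+\frac i2n_x$. As $\omega_{yx}=-\omega$, we also have
$n_y\cdot\omega=\frac12$ and $n_y\times\omega=i\omega-\frac i2n_y$. Now add.
\end{proof}

\begin{theorem}\label{thm:min}
Every member of the associated family of a discrete isothermic minimal net is an
edge-constraint net with $\Hc=0$.
\end{theorem}
\begin{proof}
The first identity of Lemma \ref{lem:omega} gives the edge-constraint. The second,
inserted in \eqref{eq:shoelace}, gives
\[
4A(f,n)=\Re\Bigl(e^{it}\,N\cdot\sum_{xy}\varepsilon_{xy}
\bigl(2i\omega_{xy}-\tfrac i2(n_y-n_x)\bigr)\Bigr).
\]
The terms $\varepsilon_{xy}\omega_{xy}$ sum to zero. Since the cross-ratio is
negative, the four normals lie on a circle in cyclic order, so $D_+n$ and $D_-n$
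span its plane. Hence $N\perp n_y-n_x$ on each edge, and $A(f,n)=0$.
\end{proof}

The same proof works for positive cross-ratios as long as $D_+n$ and $D_-n$ are
linearly independent.

\subsection{Discrete constant mean curvature surfaces}
\begin{definition}[Associated family of a cmc net \cite{BPcmc,HSW}]
Let $\lambda=e^{it}$ and consider a Lax pair
\[
U=\begin{pmatrix}a&-\lambda u-\frac1{\lambda u}\\[2pt]
\frac\lambda u+\frac u\lambda&\bar a\end{pmatrix},\qquad
V=\begin{pmatrix}b&-i\lambda v+\frac i{\lambda v}\\[2pt]
\frac{i\lambda}v-\frac{iv}\lambda&\bar b\end{pmatrix},
\]
with $a,b\in\C$ and $u,v>0$ independent of $t$. Its \emph{associated family}
consists of the nets $(f,n)$ with $f=-h+\frac12n$, one for each $t$.
\end{definition}

\begin{theorem}\label{thm:cmc}
Every member of the associated family of a discrete isothermic cmc net is an
edge-constraint net with $\Hc=1$.\footnote{Reversing $n$ gives the value $-1$, to
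which \cite{HSW} normalizes.}
\end{theorem}
\begin{proof}
Lemma \ref{lem:edge} gives the edge-constraint. The Lax pair is balanced with
$\kappa=i$ and ratios $\mu=u^{-2}$, $\nu=-v^{-2}$. Thus $\mu>0>\nu$ and $\theta<0$,
and Theorem \ref{thm:sym} yields $A(n,n)=4A(h,h)$. Therefore
\[
A(f,f)-A(f,n)=A\bigl(-h+\tfrac12n,\,-h-\tfrac12n\bigr)=A(h,h)-\tfrac14A(n,n)=0 .
\qedhere
\]
\end{proof}

\begin{remark}[The projection direction]
Here $\gamma=-iv_1/u$ is imaginary, so by \eqref{eq:first} the diagonal entries of
$X$, $Y$, $Z$ are real. These three quaternions are therefore orthogonal to $\qk$ in
$\R^4$. The map $\langle\cdot\rangle$ is a similarity of $\R^4$, so
$\Im(\Phi_{12}^{-1}\qk\Phi)$ is orthogonal to $D_+n$, $D_-n$, and $\square h$. When
$n_{12}\ne n$ this vector is nonzero, and normalizing it gives a projection
direction in closed form.
\end{remark}

\subsection{Discrete constant negative Gau{\ss} curvature surfaces}
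Up to scaling, a K-net is given by its Gau{\ss} map through
\cite{BPK,HSW}
\begin{equation}\label{eq:K}
n_{12}+n=\frac{2\,n\cdot S}{|S|^2}\,S,\qquad f_1-f=n_1\times n,\qquad
f_2-f=n\times n_2,
\end{equation}
where $S=n_1+n_2\neq0$ and $n\cdot n_j=\cos\Delta_j$ with constant angles
$\Delta_j\in(0,\pi)$. Its associated family consists of K-nets in which
$\tan\frac{\Delta_1}2$ is multiplied by $e^t$ and $\tan\frac{\Delta_2}2$ by
$e^{-t}$. The sign of $\cos\Delta_1+\cos\Delta_2$ is thus the same throughout the
family. We orient the normals so that it is not negative, reversing every second one
(and $f$) if necessary. The next theorem is obtained in \cite{HSW} by a computation
that is not shown, and we supply one.

\begin{theorem}\label{thm:K}
Every K-net, and hence every member of its associated family, is an edge-constraint
net with constant negative curvature $\K=-2/(\cos\Delta_1+\cos\Delta_2)$.
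\end{theorem}
\begin{proof}
Each edge is orthogonal to the normals at both of its ends. From \eqref{eq:K} we get
$S\perp D_\pm n$ and
\[
D_+f=n_1\times(n+n_{12})=\frac{n\cdot S}{|S|^2}\,S\times D_-n,\qquad
D_-f=n\times S=\tfrac12\,S\times D_+n .
\]
For $x,y\perp S$ one has $(S\times x)\times(S\times y)=|S|^2\,x\times y$. Hence
\[
D_+f\times D_-f=-\tfrac12(n\cdot S)\,D_+n\times D_-n,
\]
and $n\cdot S=\cos\Delta_1+\cos\Delta_2$.
\end{proof}

A \emph{cK-net} is a circular net with $\K=-1$. Its associated family is defined
through a Lax pair \cite{HSW,HS}, of which we need only the following features.

\begin{definition}[Associated family of a cK-net]
Let $\lambda=e^t$ and consider a Lax pair
\[
U=\begin{pmatrix}a&i\bigl(\lambda-\frac{ss_1}\lambda\bigr)\\[2pt]
i\bigl(\lambda-\frac1{\lambda ss_1}\bigr)&\bar a\end{pmatrix},\qquad
V=\begin{pmatrix}b&i\bigl(\lambda-\frac{ss_2}\lambda\bigr)\\[2pt]
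i\bigl(\lambda-\frac1{\lambda ss_2}\bigr)&\bar b\end{pmatrix},
\]
with $a,b\in\C$ on edges and unitary $s$ on vertices, all independent of $t$. If the
net $(f,n)$ with $f=2h$ is a cK-net at $t=0$, we call the nets obtained for
$t\in\R$ its \emph{associated family}.
\end{definition}

\begin{theorem}\label{thm:cK}
For every Lax pair of this form, $(2h,n)$ is an edge-constraint net. If $D_+n$ and
$D_-n$ are linearly independent on a quad for one value of $t$, then $\K=-1$ on that
quad for all $t$. In particular, every member of the associated family of a cK-net
has $\K=-1$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:edge} applies, and the pair is balanced with $\kappa=1$. If
$\mu\ne\nu$ and $\theta\ne1$, Theorem \ref{thm:sym} gives $A(n,n)=-A(2h,2h)$. We
show that otherwise $X$ and $Y$, and with them $D_+n$ and $D_-n$, are linearly
dependent for all $t$. Note that the first-entry computation in Lemma
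\ref{lem:mixed} made no use of $\mu\ne\nu$ or $\theta\ne1$.

If $\mu=\nu$, then $Y$ is off-diagonal by \eqref{eq:first}. It is orthogonal to $W$,
because $\Re(W^{-1}Y)=\Re D_-n=0$, and hence to the off-diagonal part $W^\circ$ of
$W$. The off-diagonal quaternions form a real plane, and $X=2\qk W^\circ$ is
$2W^\circ$ turned by a right angle in it. So $X$ and $Y$ are dependent.

If $\mu\ne\nu$ and $\theta=1$, then the two sides of the second equation of
\eqref{eq:row} are constant multiples of $\lambda+\mu\lambda^{-1}$ and of
$\lambda+\nu\lambda^{-1}$, respectively. Both must vanish, so $X=0$.

Finally, a cK-net has $A(n,n)=-A(f,f)\ne0$, so its diagonals $D_\pm n$ are
independent at $t=0$.
\end{proof}

\begin{remark}[Degenerate Lax pairs]
For Lax pairs that do not come from a cK-net, the independence hypothesis is left
implicit in \cite[Appendix A]{HSW}, and it cannot be dropped. Take
$s\equiv e^{i\pi/4}$ and real constants $a>b>\sqrt2$. Then $U=a+P$ and $V=b+P$ have
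the same off-diagonal part $P$, so they commute and \eqref{eq:lax} holds. Here
$\mu=\nu$, hence $A(n,n)=0$. The quaternion $Z=P'P-PP'$ is a nonzero real multiple
of $\qk$, orthogonal to $W$, $X$, and $Y$. So $\square F$ is imaginary and, once
normalized, is a projection direction. For $t\ne0$ we have
$\Re D_-F=\frac12\bigl(\log(\det V/\det U)\bigr)'\ne0$, and Lemma \ref{lem:area}
gives $A(h,h)\ne0$ for this direction. Thus $\K=0$.
\end{remark}

\end{document}
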